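\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{An intrinsic non-triviality of complete graphs on $3n$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ge 2$ every spatial embedding of $K_{3n}$ contains either an $n$-component link all of whose $2$-component sublinks are non-splittable, or an irreducible spatial handcuff graph whose loops form a split link. No graph with fewer vertices has this property. The case $n=3$ lowers the number of vertices in a theorem of Nikkuni from twelve to nine. We also prove that for $n\ge 25000$ every spatial embedding of $K_{3n}$ contains a non-splittable $n$-component link, which determines the smallest intrinsically $n$-linked complete graph for these $n$.
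\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and all spaces and maps are piecewise linear. A {\it spatial embedding} of a graph $G$ is an embedding of $G$ into the $3$-sphere ${\mathbb S}^{3}$. When the embedding is fixed we identify each subgraph with its image, so that $n$ disjoint cycles form an $n$-component link. A link is {\it split} if some $2$-sphere in its complement has components of the link on both sides, and {\it non-splittable} otherwise. It is {\it completely non-splittable} if all its $2$-component sublinks are non-splittable (see \cite{HNTY} for three components). A {\it spatial handcuff graph} consists of two disjoint cycles, its {\it loops}, and a path joining them. It is {\it irreducible} if no $2$-sphere meets it transversely in exactly one point. For brevity we call it {\it essential} if it is irreducible and its loops form a split link.

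A graph is {\it intrinsically $n$-linked} if each of its spatial embeddings contains a non-splittable $n$-component link. By Conway-Gordon \cite{CG83} and Sachs \cite{Sachs84}, the complete graph $K_{6}$ is intrinsically $2$-linked, and so are the other six graphs of the {\it Petersen family}, which arise from $K_{6}$ by $\nabla Y$ and $Y\nabla$ exchanges. Flapan-Naimi-Pommersheim \cite{FNP01} proved that $K_{10}$ is intrinsically $3$-linked and that $K_{9}$ is not, although Naimi-Pavelescu \cite{NP14} showed that every linear embedding of $K_{9}$ contains a non-splittable $3$-component link. Intrinsically $n$-linked graphs for all $n$ were constructed by Flapan-Foisy-Naimi-Pommersheim \cite{FFNP}. Building on work of Foisy \cite{Foisy06}, Nikkuni \cite{Nikkuni09} brought handcuff graphs into the subject. He proved that the graph $P*_{3}P'$, formed by joining two graphs $P,P'$ of the Petersen family by three disjoint edges, has the following property:
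\begin{itemize}
\item[$(*)$] every spatial embedding contains either a non-splittable $3$-component link or an essential spatial handcuff graph.
\end{itemize}
The graph $P*_{3}P'$ has at least $12$ vertices and has $33$ edges. As far as we know, no graph with fewer than ten vertices was known to satisfy $(*)$. Our first theorem gives the optimal number of vertices, for every number of components and with a stronger conclusion about the link.

\begin{Theorem}\label{main}
Let $n\ge 2$. Every spatial embedding of $K_{3n}$ contains either a completely non-splittable $n$-component link or an essential spatial handcuff graph.
\end{Theorem}

A graph with fewer than $3n$ vertices has a spatial embedding with no $n$-component link and no essential spatial handcuff graph (Example \ref{ex1}). Thus the least number of vertices of a graph satisfying $(*)$ is nine. Moreover, for each $n\ge 3$ neither alternative in Theorem \ref{main} can be omitted (Examples \ref{ex1} and \ref{ex2}).

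Nikkuni's proof uses two disjoint graphs of the Petersen family, and there is no room for these in $K_{9}$. The next theorem allows them to overlap. It contains both his theorem and the fact that $K_{9}$ satisfies $(*)$.

\begin{Theorem}\label{criterion}
Let $P$ be a subgraph of $G$ in the Petersen family. Suppose that every pair of disjoint cycles of $P$ can be named $C,D$ so that $G$ has a subgraph $P'$ in the Petersen family, depending on the pair, such that
\begin{enumerate}
\item $P'$ is disjoint from $C$, and either contains $D$ or is disjoint from $D$;
\item $G$ has three disjoint paths from $P'$ to $(C\cup D)\setminus P'$.
\end{enumerate}
Then $G$ satisfies $(*)$.
\end{Theorem}

In particular we obtain a graph with $10$ vertices and $30$ edges that satisfies $(*)$ (Example \ref{ex3}).

It is natural to ask whether the handcuff graph is still needed in Theorem \ref{main} if the link is only required to be non-splittable. For $n=3$ it is, by \cite{FNP01}. In general this is part of the problem of finding the least $N$ for which $K_{N}$ is intrinsically $n$-linked. Clearly $N\ge 3n$. O'Donnol \cite{OD08} proved $N\le 4n+1$. The best bounds we know of are those of Drummond-Cole and O'Donnol \cite{DO09}, namely $N\le \lfloor 7n/2\rfloor$ and $N=3n+o(n)$. We find the exact value for large $n$.

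\begin{Theorem}\label{large}
If $n\ge 25000$, then $K_{3n}$ is intrinsically $n$-linked.
\end{Theorem}

The constant has not been optimized. We do not know whether $K_{3n}$ is intrinsically $n$-linked for $4\le n<25000$.

Section 2 gives two tests for irreducibility, based on the infinite dihedral group. Theorems \ref{main}, \ref{criterion} and \ref{large} are proved in Sections 3, 4 and 5, respectively.

\section{A dihedral invariant of spatial handcuff graphs}

In this section we fix a spatial graph and two disjoint cycles $A,C$ in it which form a split link. Put $E={\mathbb S}^{3}\setminus (A\cup C)$. Let ${\mathbb D}\cong{\mathbb Z}_{2}*{\mathbb Z}_{2}$ be the group of isometries of ${\mathbb R}$ generated by the reflections about $0$ and $1$. By van Kampen's theorem $\pi_{1}(E)$ is the free product of the knot groups of $A$ and $C$. Mapping each factor onto ${\mathbb Z}_{2}$, we obtain a surjection
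\[
\rho:\pi_{1}(E)\longrightarrow {\mathbb D}.
\]
It sends meridians of $A$ to reflections about even integers and meridians of $C$ to reflections about odd integers. Its composition with the abelianization ${\mathbb D}\to{\mathbb Z}_{2}^{2}$ records the linking numbers with $A$ and $C$ modulo $2$. We transport $\rho$ to other base points along paths; a different choice of path changes it by a conjugation. This is an integral Fox coloring; see \cite{BFr} for other uses of dihedral colorings of handcuff graphs.

Let $p$ be a path from $A$ or $C$ to a point $v\in E$, lying in $E$ except for its initial point. Consider the loop at $v$ which runs back along $p$, goes round a meridian near the initial point, and returns. Its image under $\rho$ is a reflection $m(p)$, whose fixed point we denote by $\mu(p)\in{\mathbb Z}$.

\begin{Lemma}\label{distance}
Let $p$ and $q$ be paths to $v$ from $A$ and from $C$, respectively, such that $A\cup p\cup q\cup C$ is a spatial handcuff graph. If it is not irreducible, then $|\mu(p)-\mu(q)|=1$.
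\end{Lemma}

\begin{proof}
Let $S$ be a $2$-sphere meeting the handcuff graph transversely in one point. A loop meets $S$ an even number of times, so this point lies on $p\cup q$, and $S$ separates $A$ from $C$. Moving $v$ along $p\cup q$ conjugates $m(p)$ and $m(q)$ simultaneously, so we may assume $v\in S$. Then $\pi_{1}(E,v)$ is generated by the fundamental groups of the two sides of $S$ in $E$, which are knot groups. The image of the first has cyclic abelianization and contains $m(p)$. A subgroup of ${\mathbb D}$ containing a reflection has order $2$ or is infinite dihedral, so this image is $\{1,m(p)\}$. Likewise the image of the second is $\{1,m(q)\}$. Hence $m(p)$ and $m(q)$ generate ${\mathbb D}$, and their fixed points are consecutive integers.
\end{proof}

We say that two paths $p_{1},p_{2}$ from $A$ to $v$ are {\it distinguished by $C$} if the modulo $2$ cycle made up of $p_{1}$, $p_{2}$ and an arc of $A$ (possibly a point) has odd linking number with $C$. The choice of arc is irrelevant since $\lk(A,C)=0$. In this case
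\begin{equation}\label{differ}
\mu(p_{1})\neq \mu(p_{2}).
\end{equation}
Indeed, push the closed path formed by $p_{1}$, the arc and $p_{2}$ slightly off $A$ to obtain a loop $\lambda$ in $E$ whose image $\rho(\lambda)$ conjugates $m(p_{1})$ to $m(p_{2})$. Since $\lk(\lambda,C)$ is odd, $\rho(\lambda)$ does not lie in $\{1,m(p_{1})\}$, which is the centralizer of $m(p_{1})$. The same definition and conclusion apply with $A$ and $C$ interchanged.

The next lemma is essentially due to Nikkuni \cite[Section 4]{Nikkuni09}, who treated a chain of four cycles by means of the Conway polynomial and Delta moves.

\begin{Lemma}\label{four}
Let $p_{1},p_{2}$ be paths from $A$ to $v$ distinguished by $C$, and let $q_{1},q_{2}$ be paths from $C$ to $v$ distinguished by $A$. If all four unions $A\cup p_{i}\cup q_{j}\cup C$ are spatial handcuff graphs, then one of them is essential.
\end{Lemma}

\begin{proof}
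Otherwise, by Lemma \ref{distance} and (\ref{differ}), the distinct integers $\mu(p_{1})$, $\mu(p_{2})$ would both be at distance $1$ from each of the distinct integers $\mu(q_{1})$, $\mu(q_{2})$. This is impossible.
\end{proof}

We also need a version in which $p_{1}$ and $p_{2}$ may end at different points of a cycle.

\begin{Lemma}\label{cycle}
Let $B$ be a cycle disjoint from $A\cup C$, with $\lk(A,B)$ odd and $\lk(B,C)$ even. For $i=1,2$, let $p_{i}$ be a path from $A$ to $B$ and $q_{i}$ a path from $C$ to $B$ disjoint from $p_{i}$, both meeting $A\cup B\cup C$ only in their ends. Suppose that the modulo $2$ cycle made up of $p_{1}$, $p_{2}$ and arcs of $A$ and $B$ has odd linking number with $C$. Then there is an essential spatial handcuff graph with loops $A$ and $C$.
\end{Lemma}

\begin{proof}
Suppose not. Take the end $b_{i}\in B$ of $p_{i}$ as base point. By the assumption on linking numbers, $\rho(B)$ is the reflection about an even integer $k$. Extend $q_{i}$ to $b_{i}$ along the two arcs of $B$ to get paths $q'$ and $q''$. Then $\rho(B)$ conjugates $m(q')$ to $m(q'')$, so $\mu(q')$ and $\mu(q'')$ are odd integers symmetric about $k$. In particular they are distinct. By Lemma \ref{distance} both are at distance $1$ from $\mu(p_{i})$, so $\mu(p_{i})=k$. Thus $m(p_{i})=\rho(B)$.

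This equality persists when the base point is moved along $B$ and $p_{i}$ is extended accordingly. Extending $p_{2}$ along $B$ to $b_{1}$, we obtain a path $p_{2}'$ with $m(p_{2}')=\rho(B)=m(p_{1})$. But $p_{1}$ and $p_{2}'$ are distinguished by $C$, contrary to (\ref{differ}).
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a spatial embedding of a complete graph with vertex set $V$. We identify edges and triangles with their vertex sets, and write $X+x$ and $X-x$ for adding and removing a vertex. Two triangles are {\it linked} if they are disjoint and have odd linking number. We use two facts.
\begin{itemize}
\item[(F1)] If a $4$-element set $Q$ is disjoint from a triangle $A$, then an even number of the four triangles in $Q$ are linked with $A$.
\item[(F2)] Every $6$-element set has an odd number of partitions into two linked triangles.
\end{itemize}
The first holds because the four triangles sum to zero modulo $2$. The second is the Conway-Gordon-Sachs theorem \cite{CG83}, \cite{Sachs84}.

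We call a triangle $C$ {\it active} if it is linked with some triangle. We call it {\it thin} if it is active and all triangles linked with it contain a common edge $\varepsilon(C)$. This pattern already appears in \cite{FNP01}. By (F1), a thin triangle $C$ is linked with $\varepsilon(C)+x$ for every vertex $x\notin C\cup\varepsilon(C)$. In particular $\varepsilon(C)$ is unique when $|V|\ge 7$.

\begin{Lemma}\label{rigid}
Suppose that the embedding contains no essential spatial handcuff graph. Let $A$ and $C$ be disjoint active triangles which form a split link. Then we have the following.
\begin{enumerate}
\item If $B$ is linked with $A$ and $D$ is linked with $C$, then $|B\cap D|\ge 2$.
\item $C$ is thin.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $\lk(A,C)=0$, we have $D\neq A$ and $B\neq C$. So $D^{\circ}=D\setminus A$ and $B^{\circ}=B\setminus C$ are non-empty subsets of $V\setminus(A\cup C)$, and their intersection is $B\cap D$.

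For any $u\in D^{\circ}$ there are two paths from $A$ to $u$, distinguished by $C$, whose vertices other than the first lie in $D^{\circ}$. If $D$ meets $A$, follow $D$ from $u$ in each direction until $A$ is reached. Otherwise, take an edge from $A$ to a vertex of $D-u$ and continue along either arc of $D$ to $u$. In both cases the resulting modulo $2$ cycle is $D$. In the same way, for any $v\in B^{\circ}$ there are two paths from $C$ to $v$ through $B^{\circ}$ which are distinguished by $A$.

If $|B\cap D|=1$, let $u=v$ be the common vertex. If $B\cap D=\emptyset$, choose any $u$ and $v$ and append the edge $uv$ to both paths from $A$. In either case Lemma \ref{four} gives an essential spatial handcuff graph, a contradiction.

(2) Take $B$ linked with $A$. As $B\neq C$, there is a vertex $x\in C\setminus B$. By (F1) applied to $B+x$, some triangle $B'$ containing $x$ is linked with $A$. A triangle linked with $C$ avoids $x$, and by (1) it shares two vertices with $B'$. Hence it contains the edge $B'-x$.
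\end{proof}

\begin{Lemma}\label{thick}
If $|V|\ge 9$, then some active triangle is not thin.
\end{Lemma}

\begin{proof}
Suppose that all active triangles are thin. Let $C,D$ be any linked pair and put $e=\varepsilon(C)$. There are at least four vertices $x\notin C\cup e$. For each of them $e+x$ is linked with $C$, so $\varepsilon(e+x)$ is one of the three edges of $C$. Hence two of these vertices, $x_{1}$ and $x_{2}$, give the same edge $g$ of $C$.

Put $Y=V\setminus(e\cup g)$, so that $|Y|\ge 5$. For $y\in Y\setminus\{x_{1},x_{2}\}$ the triangle $g+y$ is linked with both $e+x_{1}$ and $e+x_{2}$, and so $\varepsilon(g+y)=e$. Any $x\in Y$ differs from at least two such $y$. Then $e+x$ is linked with two triangles containing $g$, and so $\varepsilon(e+x)=g$. It follows that $e+x$ and $g+y$ are linked for all distinct $x,y\in Y$, and hence that $\varepsilon(g+y)=e$ for all $y\in Y$.

Now $C=g+y$ and $D=e+x$ for some $x,y\in Y$, where $g=\varepsilon(D)$ and $e=\varepsilon(C)$. Exchanging $x$ and $y$ gives a different linked pair on the same six vertices, with the same edges $e$ and $g$. This defines an involution without fixed points on the partitions of a $6$-element set into linked triangles, contrary to (F2).
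\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a spatial embedding of $K_{3n}$ contains no essential spatial handcuff graph. If $n$ is even, use (F2) to partition $V$ into $n/2$ linked pairs of triangles. If $n$ is odd, first choose an active triangle $C_{0}$ which is not thin, by Lemma \ref{thick}, and then partition $V\setminus C_{0}$ into linked pairs. We obtain $n$ disjoint active triangles.

Each linked pair is non-splittable. Two triangles from different pairs have disjoint partners, so they form a non-splittable link by Lemma \ref{rigid} (1). If $n$ is odd, $C_{0}$ forms a non-splittable link with each of the other triangles by Lemma \ref{rigid} (2). Thus the $n$ triangles form a completely non-splittable link.
\end{proof}

\begin{Example}\label{ex1}
Take any spatial embedding of a graph $G$, and let $M$ be a positive integer exceeding the absolute values of all linking numbers in it. Number the pairs of disjoint edges, and wind one edge of the $j$th pair $2^{j}M$ times around the other (compare \cite{AKS}). The linking number of any two disjoint cycles changes by a non-zero multiple of $M$, and so becomes non-zero. The new embedding therefore contains no essential spatial handcuff graph. If $G$ has fewer than $3n$ vertices, it contains no $n$-component link either.
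\end{Example}

\begin{Example}\label{ex2}
For $n\ge 3$ we construct a spatial embedding of $K_{3n}$ with no completely non-splittable $n$-component link. Place vertex $i$ at $(i,i^{2},i^{3})$ for $1\le i\le 3n$, and use straight edges. By the standard description of Radon partitions on the moment curve, an edge meets the flat disk spanned by three other vertices exactly when the five vertices alternate in the order of their labels. Hence, if the vertices of two disjoint triangles do not alternate, the flat disk of one misses the other, and their link is split.

Put $T_{i}=\{i,n+i,2n+i\}$ for $1\le i\le n$. The triangle $T_{1}$ meets the flat disk $\Delta$ of $T_{2}$ in a single point, which lies on the edge $e=\{n+1,2n+1\}$. Choose an arc in $\Delta$ from this point to the interior of the edge $g=\{2,2n+2\}$, meeting the graph only at its ends. Push $e$ along this arc and across $g$. This crossing change makes $T_{1}\cup T_{2}$ split, and it affects only links containing both $e$ and $g$.

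Suppose that the new embedding contains a completely non-splittable $n$-component link. Its components are triangles covering $V$. A component containing neither $e$ nor $g$ alternates with all the others. It therefore has $n-1$ vertices in each of its three cyclic gaps, and is one of the $T_{i}$. If at most one of $e,g$ occurs in the link, the same holds for every component, so the link contains $T_{1}\cup T_{2}$, which is split. Hence both occur, and the other components are $T_{3},\dots,T_{n}$. The component containing $e$ is then $T_{1}$ or $\{n+1,n+2,2n+1\}$. In the first case the link again contains $T_{1}\cup T_{2}$. In the second case this component does not alternate with $T_{3}$. Both cases give a contradiction.
\end{Example}

\section{Proof of Theorem \ref{criterion}}

We recall two properties of the graphs in the Petersen family. Every spatial embedding of such a graph contains two disjoint cycles with odd linking number \cite{CG83}, \cite{Sachs84}, \cite{TY01}. Also, inspection of the seven graphs shows that any two disjoint cycles together contain all the vertices. Consequently neither cycle has a chord.

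\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that a spatial embedding of $G$ contains no non-splittable $3$-component link. Choose disjoint cycles of $P$ with odd linking number, name them $C,D$ as in the hypothesis, and take the corresponding $P'$. Choose disjoint cycles $A,B$ of $P'$ with odd linking number. Then $A\cup C$ and $B\cup C$ are split, since otherwise $A\cup B\cup C$ would be non-splittable. We may assume that the three paths in (2) meet $P'\cup C\cup D$ only in their ends.

First suppose that $D\subset P'$. Interchanging $A$ and $B$ if necessary, we may assume that two of the three paths join $B$ to $C$. Every edge of $P'$ outside $A\cup B$ joins $A$ to $B$. So $D$ is a modulo $2$ sum of cycles, each of which is $A$, is $B$, or contains exactly two edges between $A$ and $B$. As $\lk(C,D)$ is odd, some cycle of the last kind has odd linking number with $C$. Let $p_{1},p_{2}$ be its edges between $A$ and $B$. For each $i$, one of the two paths from $C$ to $B$ is disjoint from $p_{i}$. Lemma \ref{cycle} now gives an essential spatial handcuff graph.

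Next suppose that $D$ is disjoint from $P'$. Here we follow the division into cases in \cite{Nikkuni09}. The links $A\cup D$ and $B\cup D$ are also split, and we are free to interchange $A$ with $B$ and $C$ with $D$. Suppose that two of the paths join the same two cycles, say $B$ and $D$. With arcs of $B$ and $D$ they form four cycles, and the linking numbers of these with $A$ and $C$ take all four values in ${\mathbb Z}_{2}^{2}$. So one of them forms a non-splittable link with $A$ and $C$, a contradiction; this argument is from \cite{BF04}, \cite{FNP01}. Hence we may assume that the paths join $A$ to $D$, $D$ to $B$, and $B$ to $C$. The first two, together with either arc of $D$, form paths $p_{1},p_{2}$ from $A$ to $B$ whose modulo $2$ sum is $D$. Lemma \ref{cycle} applies with the third path as both $q_{1}$ and $q_{2}$.
\end{proof}

\begin{Example}\label{ex3}
(1) The graph $P*_{3}P'$ satisfies the hypothesis of Theorem \ref{criterion} with $P'$ fixed. This recovers Nikkuni's theorem.

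(2) Delete the edges $\{1,7\}$, $\{1,8\}$ and $\{1,9\}$ from $K_{9}$. Let $P$ be the complete graph on $\{1,\dots,6\}$, let $C$ be the triangle of the pair that contains $1$, and let $P'$ be the complete graph on $D\cup\{7,8,9\}$. There are three disjoint edges from $D$ to $C$, so this proper subgraph of $K_{9}$ already satisfies $(*)$.

(3) Start with $K_{4,4}$ on $\{x_{1},\dots,x_{4}\}$ and $\{y_{1},\dots,y_{4}\}$. Add a vertex $u$ adjacent to the six vertices $x_{i},y_{i}$ with $i\le 3$, and a vertex $v$ adjacent to all eight. The resulting graph $G$ has $10$ vertices and $30$ edges. Let $P\cong K_{3,3,1}$ be spanned by $u$ and its neighbors. A pair of disjoint cycles of $P$ consists of a triangle $C=ux_{i}y_{j}$ and a $4$-cycle $D$. Deleting the vertices of $C$ from $G$ leaves a graph $P'\cong K_{3,3,1}$ containing $D$. The edges $x_{i}y_{4}$, $y_{j}x_{4}$ and an edge from $u$ to $D$ are disjoint and join $C$ to $P'$. Hence $G$ satisfies $(*)$.
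\end{Example}

\section{Proof of Theorem \ref{large}}

Fix a spatial embedding of $K_{3n}$, and keep the notation of Section 3. A {\it connected family} is a non-empty set ${\mathcal L}$ of disjoint triangles such that the graph on ${\mathcal L}$ whose edges are the linked pairs is connected. The union of a connected family is a non-splittable link, so it suffices to find a connected family covering $V$.

Given a connected family ${\mathcal L}$, let $U$ be the set of vertices it does not use, and write $|U|=3m$. For a triangle $X\subset U$ put
\[
w(X)=\bigl(\lk(X,T) \bmod 2\bigr)_{T\in{\mathcal L}}\in{\mathbb Z}_{2}^{\mathcal L}.
\]
We call $X$ {\it attached} if $w(X)\neq 0$ and {\it unattached} if $w(X)=0$. Adding disjoint attached triangles to ${\mathcal L}$ gives a connected family. By (F1), the values of $w$ on the four triangles in a $4$-element subset of $U$ sum to zero. In particular, the number of attached triangles among these four is never one.

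The first lemma completes ${\mathcal L}$ unless $U$ has a large subset with no attached triangle. Exchanging one component for two, as in its proof, is also the basic step in \cite{OD08}.

\begin{Lemma}\label{finish}
Suppose that $m\ge 1$ and that every set of $m+2$ vertices of $U$ contains an attached triangle. Then ${\mathcal L}$ extends to a connected family covering $V$.
\end{Lemma}

\begin{proof}
Let ${\mathcal M}$ be a largest set of disjoint attached triangles, and let $R$ be the set of vertices of $U$ it does not cover. We may assume $R\neq\emptyset$, so that $|R|\ge 3$. For $T\in{\mathcal M}$, we say that $x\in R$ {\it replaces} $v\in T$ if $T-v+x$ is attached. Considering the set $T+x$, we see that every $x\in R$ replaces some vertex of every $T\in{\mathcal M}$.

Suppose first that some $T=abc\in{\mathcal M}$ has no vertex which is replaced by two vertices of $R$. Then $|R|=3$, and we can write $R=\{x,y,z\}$ so that in $T$ the vertices $x,y,z$ replace only $a,b,c$, respectively. Since $bcx$ is attached, $ayz$ is unattached by the maximality of ${\mathcal M}$. In the set $\{a,c,y,z\}$, the triangle $acy$ is attached while $acz$ and $ayz$ are not. So $cyz$ is attached.

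By symmetry, each of the six partitions of $T\cup R$ of the type $abx\,|\,cyz$ has an attached part. So do the three partitions of the type $bcx\,|\,ayz$, and the partition $T\,|\,R$. These are all ten partitions, and by (F2) one of them is a linked pair. Adding this pair and ${\mathcal M}\setminus\{T\}$ to ${\mathcal L}$, we obtain a connected family covering $V$.

In the remaining case, choose for each $T\in{\mathcal M}$ a vertex $v_{T}\in T$ and a set $\pi_{T}$ of two vertices of $R$ which replace it. The set $Z=R\cup\{v_{T}: T\in{\mathcal M}\}$ has $m+2|R|/3\ge m+2$ elements. We obtain a contradiction by showing that every triangle $X\subset Z$ is unattached. For a $2$-element set $\pi\subset R$, put $Z_{\pi}=\pi\cup\{v_{T}:\pi_{T}=\pi\}$.

Assume that $X$ lies in no $Z_{\pi}$. We claim that distinct vertices $x_{T}\in\pi_{T}\setminus X$ can be chosen for all $T$ with $v_{T}\in X$. If not, Hall's marriage theorem gives a non-empty set $S\subset X\setminus R$ such that $\Pi=\bigcup_{v_{T}\in S}\pi_{T}$ satisfies $|\Pi\setminus X|\le |S|-1$. Since $|\Pi\cap X|\le 3-|S|$ and $|\Pi|\ge 2$, we get $|\Pi|=2$ and $|\Pi\cap X|=3-|S|$. Then $X\subset Z_{\Pi}$, contrary to assumption. This proves the claim. Changing each such $T$ to $T-v_{T}+x_{T}$ gives $|{\mathcal M}|$ disjoint attached triangles which avoid $X$. By maximality, $X$ is unattached.

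Finally, assume that $X\subset Z_{\pi}$, and choose $z\in R\setminus\pi$. Each of the other three triangles in $X+z$ contains $z\notin Z_{\pi}$ and two vertices of $Z_{\pi}$. Since $|Z_{\pi}\cap Z_{\pi'}|\le 1$ for $\pi'\neq\pi$, these triangles lie in no $Z_{\pi'}$. They are therefore unattached, and so is $X$.
\end{proof}

When Lemma \ref{finish} does not apply, we shall add to ${\mathcal L}$ one triangle which makes many new triangles attached. We find it by counting copies of $K_{3,3,1}$.

\begin{Lemma}\label{count}
Let $p\in U$, let $S,Y$ be disjoint subsets of $U-p$ with $|S|\ge 1000$, and let $t\ge 1000$. Suppose that for every $3$-element set $X\subset S$ there is a set $Y_{X}\subset Y$ with $|Y_{X}|\ge t$ such that $pxy$ is attached and $xyy'$ is unattached for all $x\in X$ and all distinct $y,y'\in Y_{X}$. Then some attached triangle is linked with at least $|S|t^{3}/(37|Y|)$ unattached triangles.
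\end{Lemma}

\begin{proof}
Choose $3$-element sets $X\subset S$ and $X'\subset Y_{X}$. The graph $K_{3,3,1}$ with parts $X$, $X'$, $\{p\}$ belongs to the Petersen family. So we can write $X=\{x,x',x''\}$ and $X'=\{y,y',y''\}$ in such a way that $pxy$ has odd linking number with the $4$-cycle $x'y'x''y''$. This cycle is the modulo $2$ sum of $x'y'y''$ and $x''y'y''$. Hence the attached triangle $pxy$ is linked with one of these two unattached triangles.

The resulting linked pair determines $X'$ and two vertices of $X$, so it arises from at most $|S|-2$ choices of $(X,X')$. There are at least $\binom{|S|}{3}t(t-1)(t-2)/6$ choices, and there are $|S||Y|$ triangles $pxy$ with $x\in S$ and $y\in Y$. Therefore one of the attached triangles is linked with at least
\[
\frac{(|S|-1)\,t(t-1)(t-2)}{36|Y|}\ge\frac{|S|t^{3}}{37|Y|}
\]
unattached triangles.
\end{proof}

\begin{Lemma}\label{grow}
Suppose that $m\ge 16000$, that at least one tenth of the triangles in $U$ are attached, and that some set $Z\subset U$ of $m$ vertices contains no attached triangle. Then some attached triangle is linked with at least $m^{3}/1000$ unattached triangles.
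\end{Lemma}

\begin{proof}
For $p\in U\setminus Z$, call $y,y'\in Z$ {\it $p$-equivalent} if $y=y'$ or $pyy'$ is unattached. This is an equivalence relation by (F1), because $Z$ contains no attached triangle.

Suppose first that for some $p$ every class has at most $15m/16$ elements. Then there is a union $S$ of classes with $m/16\le |S|\le m/2$. Indeed, if some class has at least $m/16$ elements, take the smaller of this class and its complement; otherwise collect classes until the size $m/16$ is first reached. Lemma \ref{count} applies with $Y_{X}=Y=Z\setminus S$ and $t=|Y|$. Since $s(1-s)^{2}>1/20$ for $1/16\le s\le 1/2$, it gives an attached triangle linked with at least $|S||Y|^{2}/37>m^{3}/740$ unattached triangles.

Now suppose that every $p\in U\setminus Z$ has a class $Z_{p}$ with more than $15m/16$ elements. For $p\in Z$ put $Z_{p}=Z-p$. Then for every $p\in U$ we have $p\notin Z_{p}$, $|Z\setminus Z_{p}|\le m/16$, and $w(pyy')=0$ for all distinct $y,y'\in Z_{p}$. For an edge $px$ in $U$, define
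\[
h(px)=w(pxy),\qquad y\in Z_{p}\cap Z_{x}.
\]
By (F1) applied to $\{p,x,y,y'\}$, this does not depend on $y$. By (F1) applied to $\{p,x,x',y\}$ with $y\in Z_{p}\cap Z_{x}\cap Z_{x'}$, every triangle $pxx'$ in $U$ satisfies
\[
w(pxx')=h(px)+h(px')+h(xx').
\]
So every attached triangle has an edge on which $h\neq 0$. An edge lies in $3m-2$ triangles of $U$, so there are at least $3m(3m-1)/60$ such edges. Hence for some $p\in U$ the set $S=\{x\in U-p: h(px)\neq 0\}$ satisfies
\[
|S|\ge (3m-1)/30\ge m/11.
\]
Put $Y=Z_{p}$. If $x\in Y$ then $h(px)=0$, so $S$ and $Y$ are disjoint. For a $3$-element set $X\subset S$, put $Y_{X}=Z_{p}\cap\bigcap_{x\in X}Z_{x}$. The hypothesis of Lemma \ref{count} then holds with $t=3m/4$. As $|Y|\le m$, we obtain an attached triangle linked with at least
\[
\frac{27m^{3}}{11\cdot 64\cdot 37}>\frac{m^{3}}{1000}
\]
unattached triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
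By (F2) there are at least $\binom{3n}{6}$ linked pairs. Hence some triangle $A$ is linked with at least
\[
2\binom{3n}{6}\Big/\binom{3n}{3}=\frac{1}{10}\binom{3n-3}{3}
\]
triangles. Start with ${\mathcal L}=\{A\}$. Then $m=n-1$, and at least one tenth of the triangles in $U$ are attached.

As long as $m\ge 16000$, proceed as follows. If Lemma \ref{finish} applies, the proof is complete. Otherwise add to ${\mathcal L}$ the triangle $T$ given by Lemma \ref{grow}, which lowers $m$ by one. At least $m^{3}/1000$ unattached triangles become attached, while the number of attached triangles lost by meeting $T$ is at most
\[
3\binom{3m-1}{2}<14m^{2}<\frac{m^{3}}{1000}.
\]
So the number of attached triangles does not decrease, and their proportion remains at least one tenth. The number of unattached triangles decreases by at least $m^{3}/1000$.

Suppose that Lemma \ref{finish} never applies. Since $n\ge 25000$, the number of unattached triangles then decreases in total by at least
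\[
\sum_{m=16000}^{n-1}\frac{m^{3}}{1000}\ge\frac{(n-1)^{4}-16000^{4}}{4000}\ge\frac{(n-1)^{4}}{5000}>\frac{9}{2}(n-1)^{3}>\binom{3n-3}{3}.
\]
This exceeds the number of triangles in the original set $U$, which is impossible. Therefore some connected family covers $V$, and its $n$ triangles form a non-splittable link.
\end{proof}

\end{document}
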